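\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{rem}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\noindent\textit{\underline{Step #1:} #2}\par\nopagebreak\noindent}

\title{A Scale-Invariant Blow-up Criterion for the Curve Diffusion Flow with a Contact Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open curves which move by curve diffusion, meet a line at a fixed angle $\alpha\in(0,\pi)$, and satisfy a no-flux condition. Abels and Butz showed that the $L_2$-norm of the curvature diverges at a finite maximal time. We prove that at such a time either total curvature at least $\pi$ concentrates at an interior point, or the tangent turns by at least $\min\{\alpha,\pi-\alpha\}$ on arbitrarily short arcs at a contact point. Moreover, for every $p>1$ the $L_p$-norm of the curvature diverges at least at the self-similar rate, and this rate is attained for small $\alpha$. The proofs rest on bending energies with a weight depending on the tangent direction, which are dissipated on graphs of arbitrarily large slope.
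\end{abstract}

\noindent{\bf AMS-Classification:} 53E40, 35B44, 35K35, 35K55

\section{Introduction and Main Results}\label{intro}

Motion by surface diffusion goes back to the work of Mullins \cite{mullins} on thermal grooving. For planar curves it is known as the curve diffusion flow. This equation is of fourth order and has no maximum principle, so its singularities have to be studied by integral estimates.

We want to determine how much a curve with a contact angle must bend in order to become singular. Let $f(t,\cdot):\bar I\to\R^2$, $I=(0,1)$, be regular curves. We write $s$ for the arc length measured from $f(t,0)$ and $\mathcal L(t)$ for the length. The unit tangent is $\tau=(\cos\theta,\sin\theta)$ with a continuous angle $\theta$, the normal is $n=(-\sin\theta,\cos\theta)$, the curvature is $\kappa=\theta_s$, and $V=\langle\partial_tf,n\rangle$. For $\alpha\in(0,\pi)$ the problem reads
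\begin{align}
V&=-\kappa_{ss} &&\text{in } I,\label{flow}\\
f_2&=0,\qquad \kappa_s=0 &&\text{on }\partial I,\label{bc1}\\
\tau(t,0)&=(\cos\alpha,\sin\alpha),\qquad \tau(t,1)=(\cos\alpha,-\sin\alpha).\label{bc2}
\end{align}
The curves may intersect themselves and the line $\R\times\{0\}$. The values $\theta_0,\theta_1$ of $\theta$ at the two endpoints do not depend on time. We use the class of solutions constructed by Abels and Butz in \cite{AB1,AB2}.

\begin{definition}[Strong Solution, Maximal Solution]
A family of regular curves $f:[0,T)\times\bar I\to\R^2$ is a \textbf{strong solution} if it satisfies \eqref{flow}--\eqref{bc2} for almost every $t$ and if, for some $\mu\in(\frac78,1]$ and all $T'<T$,
\[
f\in W^1_{2,\mu}\big((0,T');L_2(I;\R^2)\big)\cap L_{2,\mu}\big((0,T');W^4_2(I;\R^2)\big).
\]
Here the index $\mu$ stands for the time weight $t^{1-\mu}$. The solution is \textbf{maximal} if it cannot be continued beyond $T$, even after reparametrization.
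\end{definition}

The blow-up criterion of Abels and Butz, Theorem 1.2 in \cite{AB2}, is proved by continuing the given solution. It states that every maximal solution with $T<\infty$ satisfies
\begin{equation}\label{AB}
\lim_{t\to T}\int\kappa^2\dd s=\infty .
\end{equation}
This quantity is not scale invariant. It can diverge along a family of curves which converges in $C^1$, so \eqref{AB} leaves open whether the tangent degenerates at all. Our first result answers this with explicit constants.

\begin{theorem}[Blow-up Criterion]\label{main}
Let $\alpha\in(0,\pi)$ and let $f$ be a maximal solution with $T<\infty$. Then at least one of the following holds.
\begin{enumerate}
\item There is an $i\in\{0,1\}$ such that for every $r>0$
\begin{equation}\label{B}
\limsup_{t\to T}\ \max_{A^i_r(t)}|\theta-\theta_i|\ge\min\{\alpha,\pi-\alpha\},
\end{equation}
where $A_r^i(t)$ is the part of the curve within arc length $r$ of the endpoint $f(t,i)$.
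\item The length has a limit $\mathcal L_*>0$, and there is an $s_*\in(0,\mathcal L_*)$ such that for every $r>0$ the arcs $A_r=\{|s-s_*|\le r\}$ satisfy
\begin{align}
\limsup_{t\to T}\int_{A_r}|\kappa|\dd s&\ge\pi,\label{Ia}\\
\limsup_{t\to T}\max_{A_r}\theta-\liminf_{t\to T}\min_{A_r}\theta&\ge\pi,\label{Ib}\\
\limsup_{t\to T}\Big(\max_{A_r}\theta-\min_{A_r}\theta\Big)&\ge\omega_*:=\frac{2\sqrt6}{5}\,\pi>0.979\,\pi.\label{Ic}
\end{align}
\end{enumerate}
\end{theorem}

By \eqref{Ib}, the curves are not uniformly Lipschitz graphs near $s_*$ over any fixed line, however large the Lipschitz constant may be. The second result holds at every time and gives a rate. We set
\[
\omega(t,r):=\max\big\{|\theta(t,s)-\theta(t,s')|:\ |s-s'|\le r\big\}.
\]

\begin{theorem}[Blow-up Rate]\label{rate}
For each $\alpha\in(0,\pi)$ there is a $c_\alpha>0$ such that every maximal solution with $T<\infty$ satisfies
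\begin{equation}\label{rate1}
\omega\big(t,(T-t)^{1/4}\big)\ge c_\alpha\qquad\text{for all }t\in[0,T).
\end{equation}
In particular, for all $p\in(1,\infty]$ and $t\in(0,T)$,
\begin{equation}\label{rate2}
\|\kappa(t)\|_{L_p(0,\mathcal L(t))}\ge c_\alpha\,(T-t)^{-\frac14\left(1-\frac1p\right)}.
\end{equation}
\end{theorem}

For $t=0$, \eqref{rate1} bounds the lifespan from below in terms of $\alpha$ and the modulus of continuity of the initial tangent alone. The two theorems are complemented by an example.

\begin{prop}[Shrinking Solutions]\label{example}
There are $\alpha_0,C>0$ such that for every $\alpha\in(0,\alpha_0)$ there is a smooth solution of the form $f(t,\cdot)=(4(T-t))^{1/4}\gamma$ with $|\theta|\le C\alpha$.
\end{prop}

For these angles the exponent in \eqref{rate2} is therefore optimal for every $p$. The example also shows that the first alternative in Theorem \ref{main} occurs, and that the constant in \eqref{B} has the correct order as $\alpha\to0$. We do not claim that the constants in \eqref{B}--\eqref{Ic} are optimal.

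For closed curves, \eqref{AB} and the corresponding $L_2$-rate are due to Dziuk, Kuwert, and Sch\"atzle \cite{DKS} and to Chou \cite{chou}. A bound in $L_2$ is also the continuation criterion in the recent work of Miura and Wheeler \cite{MW}. Curves with right contact angles were studied by Wheeler and Wheeler \cite{WW} between parallel lines and by Gazwani and McCoy \cite{GM} in cones. At the scale-invariant level there is a theory for entire graphs of small Lipschitz norm, see Koch and Lamm \cite{KL} and Du and Yip \cite{DY}. Graphs with a contact angle over a half-line or half-space are constructed in \cite{AK,GK}. We know of no earlier scale-invariant criterion for this flow which allows large slopes, even for closed curves, cf.\ Remark \ref{closed}.

The model for Theorem \ref{main} is a result of Angenent \cite{angenent} on second order flows of curves, in which a singularity requires a turn by $\pi$ on arbitrarily short arcs. That theory relies on the maximum principle. Theorem \ref{rate} is in the spirit of the lifespan theorem of Kuwert and Sch\"atzle \cite{KS} for the Willmore flow, and we follow them in localizing with powers of a cut-off function.

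Our strategy is to contradict \eqref{AB} by estimating $\int a(\theta)\kappa^2\dd s$ for a suitable weight $a$. After adding a total derivative, the dissipation of this energy is a quadratic form in $(\kappa_{ss},\kappa\kappa_s,\kappa^3)$. This systematic use of integration by parts is familiar from the entropy method of J\"ungel and Matthes \cite{JM}. The main task is to find a weight which makes the form nonnegative on a whole half circle of directions. We obtain it from the equation $w''=-w^{-1/2}\sin\theta$ by an identity of Picone type. The weight also deals with the moving contact points, since the boundary terms cancel if $a'=a\cot\theta$ there.

Section \ref{pre} contains the evolution identities. The weights are constructed in Section \ref{weights}, which ends with a local curvature estimate. Theorem \ref{main}, Theorem \ref{rate}, and Proposition \ref{example} are proved in Sections \ref{proofmain}, \ref{proofrate}, and \ref{proofex}, respectively.

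\section{Preliminaries}\label{pre}

\subsection{Shifted Arc Length and Characteristics}

The reflection $f_1\mapsto-f_1$ exchanges $\alpha$ and $\pi-\alpha$. Hence we assume from now on
\[
0<\alpha\le\tfrac\pi2,\qquad\theta_0=\alpha,\qquad\theta_1\in-\alpha+2\pi\mathbb Z .
\]
We will also use the invariance under the scaling $f\mapsto r^{-1}f(r^4t,\cdot)$. By Rolle's theorem applied to $f_2$, every curve has a point with $\sin\theta=0$. Thus
\begin{equation}\label{rolle}
\max|\theta(t,\cdot)-\theta_i|\ge\alpha\qquad\text{for }i=0,1 .
\end{equation}
By the temporal trace theorem recalled in Section 2.1 of \cite{AB2}, a strong solution belongs to $C([0,T);C^1)$ and to $C((0,T);W^2_2)$.

The velocity of the contact points is not controlled by our estimates. To remove it from the formulas, we use the shifted arc length
\[
x:=s+f_1(t,0)\cos\alpha\ \in[x_0(t),x_1(t)],\qquad x_1(t)-x_0(t)=\mathcal L(t).
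\]
We regard all quantities as functions of $(t,x)$. Outside $[x_0(t),x_1(t)]$ we extend $\theta$ by $\theta_0$ and $\theta_1$, and $f_2,\kappa,\kappa_s$ by zero. Integrals with respect to $\mathrm ds$ only run over the curve. Let
\[
\Lambda(t,x):=\int_{-\infty}^x\kappa_s^2(t,y)\dd y .
\]
A \textbf{characteristic} is a solution of $z'(t)=-\Lambda(t,z(t))$. The function $\Lambda(t,\cdot)$ is nondecreasing and bounded by $\|\kappa_s\|_{L_2}^2$. Its Lipschitz constant is at most $\mathcal L\|\kappa_{ss}\|_{L_2}^2$, which is locally integrable on $(0,T)$. So for $t_0>0$ there is a unique characteristic $z_\xi$ on $[t_0,T)$ with $z_\xi(t_0)=\xi$, and $\xi\mapsto z_\xi(t)$ is an increasing $1$-Lipschitz homeomorphism of $\R$.

\subsection{Evolution Identities}

A \textbf{test function} $\zeta(t,x)$ is a smooth function of $x$ and of finitely many absolutely continuous functions of $t$. We write
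\[
D\zeta:=\partial_t\zeta+(\kappa\kappa_s-\Lambda)\zeta_s .
\]
The phrase ``near $x_i$'' refers to a neighborhood of the set $\{(t,x_i(t))\}$. Primes on functions of $\theta$ denote derivatives with respect to $\theta$.

\begin{lem}\label{identities}
Let $f$ be a strong solution, $\zeta$ a test function on a subinterval of $(0,T)$, and let $F,a$ be smooth functions of $\theta$. The quantities differentiated below are locally absolutely continuous, and the identities hold almost everywhere.
\begin{enumerate}
\item With $\mathcal E:=\mathcal L+(f_1(t,0)-f_1(t,1))\cos\alpha$ we have
\begin{align}
\ddt\mathcal E&=-\int\kappa_s^2\dd s,\label{idE}\\
\ddt\int\zeta f_2\dd s&=\int(\partial_t\zeta-\Lambda\zeta_s-\zeta\kappa_s^2)f_2+\zeta_s\kappa_s\cos\theta-2\zeta\kappa\kappa_s\sin\theta\dd s.\label{idH}
\end{align}
\item Suppose that for each $i$ either $\zeta=0$ near $x_i$, or $F(\theta_i)=F'(\theta_i)=0$. Then
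\begin{equation}\label{idF}
\ddt\int\zeta F\dd s=\int F\,D\zeta-\kappa_s\big((\zeta F')_{ss}+(\zeta F\kappa)_s\big)\dd s .
\end{equation}
\item Suppose that for each $i$ either $\zeta=0$ near $x_i$, or $\zeta=1$ near $x_i$ and $a'(\theta_i)=a(\theta_i)\cot\theta_i$. Then
\begin{equation}\label{idK}
\begin{split}
\ddt\int\zeta a\kappa^2\dd s={}&-\int\zeta\kappa_{ss}\big(2a\kappa_{ss}+4a'\kappa\kappa_s+(a''+a)\kappa^3\big)\dd s\\
&+\int a\kappa^2D\zeta-\kappa_{ss}\big(\zeta_s(3a'\kappa^2+4a\kappa_s)+2\zeta_{ss}a\kappa\big)\dd s .
\end{split}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We first consider any family of regular curves which is smooth in $t$ with values in $W^4_2$ and satisfies \eqref{bc2} and $f_2=0$ on $\partial I$. Write $\partial_tf=Vn+\lambda\tau$ and $\partial_t^\perp=\partial_t-\lambda\partial_s$, where $\partial_t$ is taken at a fixed point of $\bar I$. The standard variation formulas are
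\[
\partial_t^\perp\theta=V_s,\qquad\partial_t^\perp\kappa=V_{ss}+\kappa^2V,\qquad
\ddt\int g\dd s=\int\partial_t^\perp g-g\kappa V\dd s+[\lambda g].
\]
At the endpoints we have
\[
V=-\partial_tf_1\sin\theta_i,\qquad\lambda=\partial_tf_1\cos\alpha=-V\cot\theta_i,\qquad V_s=-\lambda\kappa .
\]
It follows that $\mathcal E'=-\int\kappa V\dd s$ and $\partial_t^\perp x=-\int_0^s\kappa V\dd s$. Integration by parts gives
\begin{align*}
\ddt\int\zeta f_2\dd s&=\int f_2\,\partial_t^\perp\zeta+V\zeta(\cos\theta-f_2\kappa)\dd s,\\
\ddt\int\zeta F\dd s&=\int F\,\partial_t^\perp\zeta-V\big((\zeta F')_s+\zeta F\kappa\big)\dd s,\\
\ddt\int\zeta a\kappa^2\dd s&=\int a\kappa^2\partial_t^\perp\zeta+V\big(2(\zeta a\kappa)_{ss}-(\zeta a'\kappa^2)_s+\zeta a\kappa^3\big)\dd s+[\zeta R],
\end{align*}
where, at an endpoint with $\zeta=1$,
\[
R=a'\kappa^2V+2a\kappa V_s-2(a\kappa)_sV+\lambda a\kappa^2=(a\cot\theta_i-a')\kappa^2V-2a\kappa_sV=-2a\kappa_sV .
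\]

Now let $f$ be a strong solution and $J\subset(0,T)$ a compact interval. For small $h$, these formulas apply on $J$ to the mollification $f^h$ of $f$ in time with a nonnegative kernel. We have $f^h\to f$ in $W^1_2(J;L_2)\cap L_2(J;W_2^4)$ and in $C(J;W^2_2)$. By interpolation, the second and third spatial derivatives converge in $L_6(J\times I)$ and $L_3(J\times I)$, respectively. Hence $\kappa^h$, $\kappa_s^h$, $\kappa^h_{ss}$, $V^h$ converge in $L_6$, $L_3$, $L_2$, $L_2$, and all integrals on the right-hand sides converge in $L_1(J)$.

It remains to treat $R$. Let $\sigma$ be the variable in $I$. By the trace theorem, Theorem 2.1 in Chapter 4 of \cite{LM}, $\partial_\sigma^jf^h(\cdot,i)$ converges in $W_2^{(7-2j)/8}(J)$ for $j\le3$. At the endpoints $\tau$ and $n$ are constant, and
\[
\kappa_s=|\partial_\sigma f|^{-3}\langle\partial_\sigma^3f,n\rangle-3|\partial_\sigma f|^{-4}\langle\partial_\sigma^2f,n\rangle\langle\partial_\sigma^2f,\tau\rangle .
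\]
Negative powers of $|\partial_\sigma f^h|$ converge in the algebra $W_2^{5/8}(J)$. Multiplication is continuous from $W_2^{3/8}\times W_2^{3/8}$ and from $W_2^{5/8}\times W_2^{1/8}$ to $W_2^{1/8}$. Therefore $\kappa_s^h(\cdot,i)\to\kappa_s(\cdot,i)=0$ in $W_2^{1/8}(J)$. On the other hand, $V^h(\cdot,i)=-\partial_tf^h_1(\cdot,i)\sin\theta_i$ is bounded in the dual space $W_2^{-1/8}(J)$. So $R^h\to0$ as distributions.

In the limit $V=-\kappa_{ss}$ and $-\int_0^s\kappa V\dd s=\kappa\kappa_s-\Lambda$, so that $\partial_t^\perp\zeta$ becomes $D\zeta$. We obtain \eqref{idK} by the product rule, and \eqref{idE}--\eqref{idF} by one more integration by parts, using $\kappa_s=0$ at the endpoints.
\end{proof}

Since $\mathcal E\ge(1-\cos\alpha)\mathcal L$, identity \eqref{idE} yields the length bound of \cite{AB2} together with a bound on the dissipation:
\begin{equation}\label{energy}
\sup_{t<T}\mathcal L(t)<\infty,\qquad\int_0^T\!\!\int\kappa_s^2\dd s\dd t<\infty .
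\end{equation}

\section{Construction of Weighted Bending Energies}\label{weights}

To a triple $(a,c,d)$ of functions of $\theta$ we associate the quadratic form
\[
Q=2aX^2+4a'XY+3cY^2+(a''+a+c)XZ+(c'+5d)YZ+d'Z^2 .
\]
For $(X,Y,Z)=(\kappa_{ss},\kappa\kappa_s,\kappa^3)$ it is related to the leading term of \eqref{idK} by
\begin{equation}\label{null}
\kappa_{ss}\big(2a\kappa_{ss}+4a'\kappa\kappa_s+(a''+a)\kappa^3\big)=Q-\big(c\kappa^3\kappa_s+d\kappa^5\big)_s .
\end{equation}
We call a smooth triple \textbf{admissible} on an interval if, at each point, $Q$ is positive semidefinite and its restriction to $\{Z=0\}$ is positive definite. The latter means $a>0$ and $2a'^2<3ac$. As $Q$ is linear in the triple, the admissible triples form a convex cone. Admissibility and definiteness are preserved by translations in $\theta$. They are also preserved by the \textbf{reflection} $(a(-\theta),c(-\theta),-d(-\theta))$, which amounts to changing the sign of $Y$.

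\begin{theorem}[Existence of Weights]\label{weightthm}
Let $\alpha\in(0,\frac\pi2]$ and let $K\subset(0,2\alpha)$ be a compact interval containing $\alpha$. Then there is a smooth triple such that $Q$ is positive definite on $K$ and
\begin{equation}\label{weightbc}
a'(\alpha)=a(\alpha)\cot\alpha,\qquad d(\alpha)=0 .
\end{equation}
\end{theorem}

\begin{rem}\label{interior}
Taking $\alpha=\frac\pi2$ and translating, we get a positive definite $Q$ on every compact interval of length less than $\pi$. If the length is less than $\omega_*$, we can even take $a=c=1$. Indeed, $Q$ is then positive definite if $d'>\frac12+\frac{25}{12}d^2$. This holds for $d=\frac{\sqrt6}5\tan(B\theta)$ on $|\theta|<\frac{\pi}{2B}$ whenever $B>\frac5{2\sqrt6}$.
\end{rem}

\subsection{An Algebraic Identity}

\begin{lem}\label{picone}
Let $\nu\ge0$ be a constant and let $g,w,H$ be positive functions with
\[
g''+g=0,\qquad w''=-gw^{-1/2},\qquad H''+H=-\nu .
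\]
Set $m=gw^{-3/2}$, $y=w'/(2w)$, and
\[
a=\frac Hw,\qquad c=\frac{Hm+\nu}w,\qquad d=\frac{H'g-Hg'-5yHg}{5w^{5/2}}-\frac{4\nu y}{5w}.
\]
Then, with $\tilde X=X+\frac m2Z$ and $\tilde Y=Y-yZ$,
\[
Q=2a\tilde X^2+4a'\tilde X\tilde Y+3c\tilde Y^2+\frac{\nu(m+y^2)}{5w}Z^2 .
\]
In particular, the triple is admissible wherever $2a'^2<3ac$.
\end{lem}

\begin{proof}
We compare coefficients, using $w''=-mw$ and $y'=-\frac m2-2y^2$. The equation $(aw)''+aw=-\nu$ gives $a''+a+c=2am-4a'y$, which is the claim for $XZ$. From
\[
a'=\frac{H'-2yH}w,\qquad c'=\frac{H'g+Hg'-5yHg}{w^{5/2}}-\frac{2\nu y}w
\]
we get $c'+5d=2a'm-6cy$, which is the claim for $YZ$. Finally, $(H'g-Hg')'=-\nu g$ leads to
\[
d'=\frac g{w^{5/2}}\Big(\frac m2H-2yH'+7y^2H\Big)+\frac{\nu(m+16y^2)}{5w}
=\frac{am^2}2-2a'my+3cy^2+\frac{\nu(m+y^2)}{5w}.
\]
This is the claim for $Z^2$.
\end{proof}

\subsection{An Auxiliary Boundary Value Problem}

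\begin{lem}\label{ode}
For each $\beta\in(0,\frac\pi2]$ there is an increasing concave function $w=w_\beta\in C^1([0,\beta])$, positive and smooth on $(0,\beta]$, with
\[
w''=-w^{-1/2}\sin\theta,\qquad w(0)=0,\qquad w'(\beta)=0 .
\]
Set $m=w^{-3/2}\sin\theta$, $b=\cot\theta-w'/w$, and $M_\beta=m(\beta)$. Then:
\begin{enumerate}
\item $b^2\le\frac23m$ on $(0,\beta]$. If $\beta=\frac\pi2$, then even $b^2\le\frac16m$.
\item $\displaystyle\frac2{\beta^2}-\frac8{\pi^2}\le M_\beta-M_{\pi/2}\le\frac3{\beta^2}-\frac8{\pi^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the positive continuous functions $w$ on $(0,\beta]$ for which $\log(w/\theta)$ is bounded, with the complete metric $\sup|\log(w_1/w_2)|$. The right-hand side of
\begin{equation}\label{fix}
w(\theta)=\int_0^\beta\min\{\theta,\phi\}\,w(\phi)^{-1/2}\sin\phi\dd\phi
\end{equation}
maps this space to itself and contracts distances by the factor $\frac12$. Its fixed point is $w_\beta$.

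We will use the following comparison principle. Let $g,w_1,w_2$ be positive on $(0,\beta]$ with $-w_1''\le gw_1^{-1/2}$, $-w_2''\ge gw_2^{-1/2}$, $w_1(0)=w_2(0)=0$, and $w_1'(\beta)\le w_2'(\beta)$. Then $w_1\le w_2$. Indeed, $w_1-w_2$ is strictly convex where it is positive, so it has no positive maximum.

\emph{Proof of 1.} The function $w_2=(\frac32\sin\theta)^{2/3}$ satisfies $-w_2^{1/2}w_2''=(1+\frac13\cot^2\theta)\sin\theta$. Hence $w\le w_2$, that is, $m\ge\frac23$. Differentiation shows that
\begin{equation}\label{bint}
b\,w\sin\theta=\int_0^\theta(m-1)\,w\sin\phi\dd\phi .
\end{equation}
Since $w$ increases, $b\ge-\frac13\tan\frac\theta2\ge-\frac13$. So $b^2\le\frac19\le\frac m6$ where $b\le0$. By concavity, $w(\phi)\ge w(\theta)\phi/\theta$ for $\phi\le\theta$, and therefore
\[
b\,w\sin\theta\le\int_0^\theta\frac{\sin^2\phi}{\sqrt{w(\phi)}}\dd\phi\le\frac{\sin\theta}{\sqrt{w(\theta)}}\int_0^\theta\sqrt{\theta\phi}\dd\phi,
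\qquad\text{i.e.}\qquad b\le\frac{2\theta^2m}{3\sin\theta}.
\]
We also have $b\le\cot\theta$, and $\theta^2\le\int_0^\theta\cos\phi\dd\phi\int_0^\theta(\cos\phi)^{-1}\dd\phi\le\sin\theta\tan\theta$. Multiplying the two bounds for $b$ gives $b^2\le\frac23m$ where $b\ge0$.

If $\beta=\frac\pi2$, comparison with $w_1=\sin\theta$ yields $w\ge\sin\theta$. The integrand in \eqref{bint} is then at most $(\sin\phi)^{3/2}-\sin^2\phi\le\frac14\sin\phi$. Hence $b\le\frac{1-\cos\theta}{4\sin^2\theta}\le\frac14$, and $b^2\le\frac19\le\frac m6$ everywhere.

\emph{Proof of 2.} By \eqref{fix}, $w_{\pi/2}\ge\sin\theta$, and the Cauchy--Schwarz inequality,
\[
w_{\pi/2}(\tfrac\pi2)\le\int_0^{\pi/2}\phi\sqrt{\sin\phi}\dd\phi\le\Big(\frac{\pi^2}8\Big)^{1/2},
\qquad\text{so}\qquad M_{\pi/2}\ge\Big(\frac8{\pi^2}\Big)^{3/4}\ge\frac8{\pi^2}.
\]
Next, \eqref{fix} gives $w(\beta)^{3/2}\ge\int_0^\beta\phi\sin\phi\dd\phi\ge\frac13\beta^2\sin\beta$. Thus $M_\beta\le3/\beta^2$, and the upper bound follows.

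For the lower bound, note that $u_\beta(\sigma)=(\beta^2\sin\beta)^{-2/3}w_\beta(\beta\sigma)$ solves
\[
u''=-\frac{\sin\beta\sigma}{\sin\beta}\,u^{-1/2}\ \text{ on }(0,1],\qquad u(0)=u'(1)=0,\qquad u(1)^{-3/2}=\beta^2M_\beta .
\]
The quotient $\sin\beta\sigma/\sin\beta$ is nondecreasing in $\beta$, because $\phi\cot\phi$ decreases. By comparison $u_\beta\le u_{\pi/2}$. Hence $M_\beta-M_{\pi/2}\ge M_{\pi/2}\big(\frac{\pi^2}{4\beta^2}-1\big)\ge\frac2{\beta^2}-\frac8{\pi^2}$.
\end{proof}

\subsection{The Proof of Theorem \ref{weightthm}}

We construct admissible triples on both sides of $\alpha$ and join them.

\step1{The interval $(0,\alpha]$}
We apply Lemma \ref{picone} with $g=H=\sin\theta$, $w=w_\alpha$, and $\nu=0$. Then $a'/a=b$ and $c/a=m$, so the triple is admissible by Lemma \ref{ode}. After multiplication by a positive constant,
\begin{equation}\label{left}
(a,a',c,d)(\alpha)=(1,\cot\alpha,M_\alpha,0).
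\end{equation}
Its reflection about $\alpha$ is admissible on $[\alpha,2\alpha)$ and has the values $(1,-\cot\alpha,M_\alpha,0)$ at $\alpha$.

\step2{The interval $[\alpha,2\alpha)$}
To correct the value of $a'$ we need a second triple. Set
\[
\nu=M_\alpha-M_{\pi/2}\ge0,\qquad q=\frac{\sin\alpha}{1+\cos^2\alpha}\in\big[\tan\tfrac\alpha2,1\big].
\]
We claim that
\begin{equation}\label{nuq}
\nu q\ge\cot\alpha,\qquad\nu q^2\le\tfrac65 .
\end{equation}
The function $(\sin\phi)^{-2}-\phi^{-2}=\sum_{k\ne0}(\phi-k\pi)^{-2}$ increases on $[0,\pi)$ and equals $\frac13$ at $0$. Comparing its values at $\frac\alpha2$ and $\frac\pi4$ and using Lemma \ref{ode}, we find
\[
\nu\ge\frac2{\alpha^2}-\frac8{\pi^2}\ge\frac{\cos\alpha}{1-\cos\alpha}=\cot\alpha\,\cot\frac\alpha2 .
\]
This proves the first inequality. With $S=\sin^2\alpha$ we also have $\nu\le\frac3S-1-\frac8{\pi^2}\le\frac3S-\frac95$. Hence
\[
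\nu q^2\le\frac{15-9S}{5(2-S)^2}=\frac65-\frac{3(1-S)(3-2S)}{5(2-S)^2}\le\frac65 .
\]

For $\phi=\theta-\alpha\in[0,\alpha)$ we apply Lemma \ref{picone} with this $\nu$ and
\[
g=\cos\phi,\qquad w=w_{\pi/2}(\tfrac\pi2-\phi),\qquad H=\cos\phi+\nu(\cos\phi+q\sin\phi-1).
\]
Here $H\ge\cos\phi>0$, since $q\ge\tan\frac\phi2$. Let $m,b$ be the functions of Lemma \ref{ode} for $\beta=\frac\pi2$, evaluated at $\frac\pi2-\phi$. Then $w'/w=b-\tan\phi$, and so
\[
wa'=\nu e-Hb,\qquad\text{where }e=\frac{q-\sin\phi}{\cos\phi}.
\]
We have $q\sin^2\phi\le\sin\phi\le q(1+\cos^2\phi)$, which says that $|e|\le q\cos\phi$. Thus $\nu e^2\le\frac65H$ by \eqref{nuq}. The Cauchy--Schwarz inequality and $b^2\le\frac m6$ give
\[
(wa')^2\le(\nu+Hm)\Big(\nu e^2+\frac{Hb^2}m\Big)\le\Big(\frac65+\frac16\Big)H(\nu+Hm)<\frac32w^2ac .
\]
So this triple is admissible. After normalizing $a(\alpha)=1$, it satisfies $a'(\alpha)=\nu q\ge\cot\alpha$, $c(\alpha)=M_{\pi/2}+\nu=M_\alpha$, and $d(\alpha)\ge0$. A suitable convex combination with the reflected triple of Step 1 is therefore admissible on $[\alpha,2\alpha)$ and satisfies
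\begin{equation}\label{right}
(a,a',c)(\alpha)=(1,\cot\alpha,M_\alpha),\qquad d(\alpha)\ge0 .
\end{equation}

\step3{Joining the triples}
By \eqref{left} and \eqref{right} we have a piecewise smooth triple on $(0,2\alpha)$ for which $a,a',c$ are continuous, $d(\alpha-)=0$, and $d(\alpha+)\ge0$. Let $K'\subset(0,2\alpha)$ be a compact interval containing $K$ in its interior. Completing squares, we write
\[
Q=Q_0(X-k_1Z,Y-k_2Z)+k_3Z^2
\]
with piecewise smooth coefficients, where $Q_0$ is uniformly positive definite on $K'$ and $k_3\ge0$. Let $\chi$ be the continuous solution of $\chi'+5k_2\chi=1$, $\chi(\alpha)=0$. Replacing $d$ by $d+\varepsilon\chi$ adds $\varepsilon Z^2+5\varepsilon\chi(Y-k_2Z)Z$ to $Q$. For small $\varepsilon>0$ the new form is uniformly positive definite on $K'\setminus\{\alpha\}$.

Now convolve the triple with a nonnegative mollifier supported in $(0,h)$. The map from the triple to $Q$ is a linear differential operator with constant coefficients, and the jump of $d$ contributes a nonnegative multiple of $Z^2$. So the lower bound for $Q$ persists on $K$, uniformly for small $h$. As $h\to0$, the values of $(a,a',d)$ at $\alpha$ tend to $(1,\cot\alpha,0)$. Adding a small multiple of $\theta-\alpha$ to $a$ and a small constant to $d$, we achieve \eqref{weightbc} and keep $Q$ positive definite. \qed

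\begin{rem}
For $\alpha=\frac\pi2$, the triple of Step 1 and its reflection form a smooth admissible triple on $(0,\pi)$ with $|a'|\le a/3$. Consider a smooth periodic solution of \eqref{flow} with $\theta\in(0,\pi)$, that is, a periodic graph over the vertical axis. By \eqref{idK} and \eqref{null}, the integral of $a(\theta)\kappa^2$ over a period is nonincreasing. Hence $\int\kappa^2\dd s$ never exceeds $e^{\pi/6}$ times its initial value while the curve is a graph, regardless of the slope.
\end{rem}

\subsection{A Local Curvature Estimate}

We fix a smooth nonincreasing function $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,2]$ and $\psi=0$ on $[3,\infty)$.

\begin{prop}\label{local}
Let $f$ be a strong solution, $0<t_0<t_1<T$, and $r,\delta>0$. Let $z$ be a characteristic, $B_R(t)=[z(t)-R,z(t)+R]$, and suppose that
\begin{equation}\label{smalldiss}
\int_{t_0}^{t_1}\!\!\int_{B_{3r}(t)}\kappa_s^2\dd s\dd t\le r .
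\end{equation}
Assume that one of the following conditions holds throughout $[t_0,t_1]$.
\begin{itemize}
\item[(i)] $B_{3r}(t)\subset(x_0(t),x_1(t))$, and $\theta(t,B_{3r}(t))$ lies in a fixed interval of length $\pi-\delta$.
\item[(ii)] $B_{3r}(t)\subset(x_0(t),x_1(t))$, and $\theta(t,B_{3r}(t))$ has length at most $\omega_*-\delta$.
\item[(iii)] For a fixed $i$ we have $|x_i(t)-z(t)|<r$, $x_{1-i}(t)\notin B_{3r}(t)$, and $|\theta-\theta_i|\le\alpha-\delta$ on $B_{3r}(t)$.
\end{itemize}
Then at time $t_1$
\[
\int_{B_r(t_1)}\kappa^2\dd s\le C(\alpha,\delta)\Big(\frac1r+\frac r{\sqrt{t_1-t_0}}\Big).
\]
\end{prop}

\begin{proof}
By scaling, let $r=1$. In cases (i) and (ii) we take a triple from Remark \ref{interior}. In case (ii) we have $a=c=1$ and translate $d$ according to the time. This is allowed, because $d$ only enters through the spatial identity \eqref{null}. In case (iii) we use Theorem \ref{weightthm}, reflected and translated if $i=1$, so that $a'(\theta_i)=a(\theta_i)\cot\theta_i$ and $d(\theta_i)=0$. In all cases $Q\ge c_0|W|^2$ for $W=(\kappa_{ss},\kappa\kappa_s,\kappa^3)$, and $a\ge c_0/2$. Here $c_0>0$ and all further constants depend only on $\alpha$ and $\delta$.

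We use a shrinking cut-off function. Set
\[
\ell(t)=\int_{t_0}^t\!\int_{B_3(t')}\kappa_s^2\dd s\dd t'\in[0,1],\qquad\eta=\psi\big(|x-z(t)|+\ell(t)\big),\qquad\zeta=\eta^6 .
\]
Then $\eta=1$ on $B_1(t)$ and $\eta=0$ outside $B_3(t)$. On $B_3(t)$ we have $|\Lambda(t,x)-\Lambda(t,z)|\le\ell'$. Since $\psi'\le0$,
\[
D\eta=\psi'\cdot\big(\ell'-|\Lambda(t,x)-\Lambda(t,z)|+\operatorname{sgn}(x-z)\kappa\kappa_s\big)\le C|\kappa\kappa_s| .
\]
Let $E=\int\zeta a\kappa^2\dd s$ and $\mathcal D=\int\zeta|W|^2\dd s$. We insert \eqref{null} into \eqref{idK} and integrate the total derivative by parts. There is no boundary term, since $\kappa_s=0$ and $\zeta d=0$ at the endpoints. This gives
\[
E'\le-c_0\mathcal D+C\int\eta^3|W|\big(\eta^2\kappa^2+\eta^2|\kappa_s|+\eta|\kappa|\big)\dd s .
\]
The support of $\eta$ has length at most $6$, and $\|\eta\kappa\|_{L_6}\le\mathcal D^{1/6}$. Moreover,
\[
\int\eta^4\kappa_s^2\dd s=-\int\eta^4\kappa\kappa_{ss}+4\eta^3\eta_s\kappa\kappa_s\dd s\le C(1+\mathcal D)^{2/3}.
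\]
By H\"older's inequality, $E'\le-c_0\mathcal D+C(1+\mathcal D)^{5/6}$ and $E^3\le C\mathcal D$. Consequently $E'\le C-C^{-1}E^3$. Comparison with a large multiple of $1+(t-t_0)^{-1/2}$ proves the claim.
\end{proof}

\section{The Proof of the Blow-up Criterion Theorem \ref{main}}\label{proofmain}

Suppose that the first alternative fails. Then there are $\rho>0$ and $\delta\in(0,\alpha)$ such that, for $t$ close to $T$ and $i=0,1$,
\begin{equation}\label{cone}
|\theta(t,x)-\theta_i|\le\alpha-\delta\qquad\text{if }|x-x_i(t)|\le\rho .
\end{equation}
By \eqref{rolle}, $\mathcal L(t)\ge\rho$ for these $t$. We derive the second alternative in three steps.

\step1{The functions $x_0$ and $x_1$ converge as $t\to T$}
By Poincar\'e's inequality, $\|\kappa\|_{L_2}\le|\theta_1-\theta_0|\mathcal L^{-1/2}+\mathcal L\|\kappa_s\|_{L_2}$. Also $|f_2|\le\mathcal L\le C$. So if $\zeta$ does not depend on $t$, the right-hand side of \eqref{idH} is bounded by $C\|\zeta\|_{C^1}(1+\|\kappa_s\|_{L_2}^2)$. We take for $\zeta$ the translates of a mollifier supported in $(-h,h)$. As $f_2(t,\cdot)$ is $1$-Lipschitz on $\R$, we obtain
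\[
\sup_\R|f_2(t,\cdot)-f_2(t',\cdot)|\le2h+C_h\Big|\int_t^{t'}1+\|\kappa_s\|_{L_2}^2\dd t''\Big| .
\]
By \eqref{energy}, and since $h$ is arbitrary, the left-hand side tends to zero as $t,t'\to T$.

Suppose that $x_0(t)<x_0(t')$ and let $x=x_0(t)+\min\{\rho,x_0(t')-x_0(t)\}$. Then $f_2(t',x)=0$, while \eqref{cone} gives $f_2(t,x)\ge(x-x_0(t))\sin\delta$. Hence $|x_0(t)-x_0(t')|\to0$ as $t,t'\to T$. The same argument applies to $x_1$. We denote the limits by $x_i(T)$, and $\mathcal L_*=x_1(T)-x_0(T)\ge\rho$.

\step2{An interior point satisfying \eqref{Ib} and \eqref{Ic}}
Call $x_*\in[x_0(T),x_1(T)]$ regular if the integral of $\kappa^2$ over some fixed neighborhood of $x_*$ stays bounded as $t\to T$. By \eqref{AB} and compactness, some $x_*$ is not regular.

Given $r>0$, \eqref{energy} shows that $\int_{t_0}^T\|\kappa_s\|_{L_2}^2\dd t\le r/4$ for all $t_0$ close to $T$. Then \eqref{smalldiss} holds for every $t_1<T$, and the characteristic with $z(t_0)=x_*$ stays within distance $r/4$ of $x_*$. In particular,
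\[
[x_*-\tfrac r2,x_*+\tfrac r2]\subset B_r(t),\qquad B_{3r}(t)\subset[x_*-4r,x_*+4r].
\]
As $x_*$ is not regular, none of the conditions (i)--(iii) of Proposition \ref{local} can hold on all of $[t_0,T)$, for any $\delta>0$.

If $x_*=x_i(T)$, then (iii) holds for small $r$ and $t_0$ close to $T$, by \eqref{cone} and Step 1. Therefore $s_*:=x_*-x_0(T)$ lies in $(0,\mathcal L_*)$. Note that $(x-x_*)-(s-s_*)=x_0(t)-x_0(T)\to0$. If \eqref{Ib} or \eqref{Ic} failed for some radius, then (i) or (ii), respectively, would hold for small $r,\delta$ and $t_0$ close to $T$. This proves \eqref{Ib} and \eqref{Ic}.

\step3{Concentration of the total curvature}
Suppose that \eqref{Ia} fails. Then there are $r,\delta'>0$ such that $U=[x_*-2r,x_*+2r]$ lies in $(x_0(T),x_1(T))$ and $\int_U|\kappa|\dd s\le\pi-\delta'$ for $t$ close to $T$. Choose a smooth function $\zeta=\zeta(x)\ge0$, supported in $\{r<|x-x_*|<2r\}$, whose integral over each of the two components of this set is $\frac12$. Let $\bar\theta(t)=\int\zeta\theta\dd s$. For $y_-<x<y_+$ in $U$ we have
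\[
|\theta(t,x)-\theta(t,y_-)|+|\theta(t,x)-\theta(t,y_+)|\le\pi-\delta' .
\]
Averaging over $y_\pm$ gives
\begin{equation}\label{center}
|\theta(t,x)-\bar\theta(t)|\le\tfrac12(\pi-\delta')\qquad\text{for }|x-x_*|\le r .
\end{equation}
By \eqref{idF} with $F(\theta)=\theta$ and integration by parts,
\[
\bar\theta'=\int\zeta\Lambda\kappa-\zeta_{ss}\kappa_s+\tfrac13\zeta_s\kappa^3\dd s .
\]
Since $\int_U|\kappa|\dd s\le\pi$, we have $\sup_U|\kappa|\le C(1+\|\kappa_s\|_{L_2})$ and hence $|\bar\theta'|\le C(1+\|\kappa_s\|_{L_2}^2)$. By \eqref{energy}, $\bar\theta(t)$ converges as $t\to T$. Now \eqref{center} contradicts \eqref{Ib}, and the proof is complete. \qed

\section{The Proof of the Blow-up Rate Theorem \ref{rate}}\label{proofrate}

We show that a small oscillation of the tangent persists for the time suggested by scaling. Fix $t_0\in(0,T)$, let $z_\xi$ be the characteristic with $z_\xi(t_0)=\xi$, and consider the continuous function
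\[
\Theta(t):=\sup_{\xi\in\R}|\theta(t,z_\xi(t))-\theta(t_0,\xi)|,\qquad t\in[t_0,T).
\]

\begin{lem}\label{persist}
There are $\omega_0,C_1>0$, depending only on $\alpha$, with the following property. Let $0<\varepsilon\le\omega_0/100$ and $t_1\in(t_0,T)$. Suppose that
\[
\omega(t_0,1)\le\varepsilon,\qquad t_1-t_0\le\varepsilon^2,\qquad\Theta\le\omega_0\ \text{ on }[t_0,t_1].
\]
Then at time $t_1$
\[
\sup_{y\in\R}\int_{[y-1,y+1]}\kappa^2\dd s\le C_1(t_1-t_0)^{-1/2},\qquad\Theta(t_1)^2\le C_1\varepsilon\,(t_1-t_0)^{-1/4}.
\]
\end{lem}

\begin{proof}
We take $\omega_0\le\min\{\frac18,\frac\alpha4\}$ and will decrease it in Step 2. Let $\xi_i=x_i(t_0)$. Since $100\varepsilon<\alpha$, \eqref{rolle} implies $\xi_1-\xi_0>100$. Let $t_2\in(t_0,t_1]$ be maximal such that on $[t_0,t_2]$
\begin{equation}\label{boot}
z_{\xi+1}-z_\xi\ge\tfrac12\ \text{ for all }\xi\in\R,\qquad|x_i-z_{\xi_i}|\le1\ \text{ for }i=0,1 .
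\end{equation}
These quantities are continuous in $t$ uniformly in $\xi$, because $|z_\xi'|\le\|\kappa_s\|_{L_2}^2$. In Steps 1 and 2 we work on $[t_0,t_2]$, and $C$ denotes absolute constants.

\step1{An energy estimate for the angle}
Fix $\xi$. If $|\xi-\xi_i|<10$ for some $i$, set $v=\theta-\theta_i$. Otherwise set $v=\theta-\theta(t_0,\xi)$. By \eqref{boot}, every point within distance $40$ of $z_\xi(t)$ has the form $z_{\xi'}(t)$ with $|\xi-\xi'|\le81$. Hence
\begin{equation}\label{vsmall}
|v(t,x)|\le\omega_0+91\varepsilon\le2\omega_0\le\min\{\tfrac14,\tfrac\alpha2\}\qquad\text{for }|x-z_\xi(t)|\le40 .
\end{equation}
Let $\zeta=\zeta_\xi=\psi(|x-z_\xi(t)|)^6$. If $|\xi-\xi_i|\ge10$, then $|z_\xi-x_i|\ge4$ by \eqref{boot}, so $\zeta=0$ near $x_i$. Thus \eqref{idF} applies with $F=v^2/2$ and gives
\begin{align*}
\frac12\ddt\int\zeta v^2\dd s={}&-\int\zeta\big(1+\tfrac12v^2\big)\kappa_s^2\dd s-\int\zeta v\kappa^2\kappa_s\dd s-\int(\zeta_{ss}v+2\zeta_s\kappa)\kappa_s\dd s\\
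&-\frac12\int v^2\zeta_s\big(\Lambda(t,x)-\Lambda(t,z_\xi)\big)\dd s .
\end{align*}
By Fubini's theorem, $\int_\R|\zeta_s|\,|\Lambda(t,x)-\Lambda(t,z_\xi)|\dd x=\int\zeta\kappa_s^2\dd s$. So the last term is at most $\frac1{32}\int\zeta\kappa_s^2\dd s$. We have $|\zeta_s|\le C\zeta^{5/6}$, $|\zeta_{ss}|\le C\zeta^{2/3}$, and $\zeta v=0$ at the endpoints. By Young's inequality,
\[
\int\zeta\kappa^4\dd s=-\int v\,(3\zeta\kappa^2\kappa_s+\zeta_s\kappa^3)\dd s\le\frac58\int\zeta\kappa^4\dd s+\frac38\int\zeta\kappa_s^2\dd s+C,
\]
that is, $\int\zeta\kappa^4\dd s\le\int\zeta\kappa_s^2\dd s+C$. The second term above is therefore at most $\frac14\int\zeta\kappa_s^2\dd s+C$, and the third is at most $\frac18\int\zeta\kappa_s^2\dd s+C$. At time $t_0$ we have $|v|\le13\varepsilon$ on the support of $\zeta$. Integration in time yields
\begin{equation}\label{cacc}
\sup_{[t_0,t_2]}\int\zeta_\xi v^2\dd s+\int_{t_0}^{t_2}\!\!\int\zeta_\xi(\kappa_s^2+\kappa^4)\dd s\dd t\le C\varepsilon^2\qquad\text{for all }\xi\in\R .
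\end{equation}

\step2{We have $t_2=t_1$}
Since $z_{\xi+1}-z_\xi\le1$, estimate \eqref{cacc} gives, for small $\omega_0$,
\[
z_{\xi+1}(t)-z_\xi(t)=1-\int_{t_0}^t\!\int_{[z_\xi,z_{\xi+1}]}\kappa_s^2\dd s\dd t'\ge1-C\varepsilon^2\ge\tfrac34 .
\]
Next we use \eqref{idH} with $\zeta=\zeta_{\xi_0}$. On the support of $\zeta$ we have $|f_2|\le4$ and $\partial_t\zeta-\Lambda\zeta_s=\zeta_s(\Lambda(t,z_{\xi_0})-\Lambda(t,x))$. Hence
\[
\Big|\ddt\int\zeta f_2\dd s\Big|\le C\int_{\operatorname{supp}\zeta}1+\kappa_s^2+\kappa^4\dd s .
\]
The support is covered by the sets $\{\zeta_{\xi_0+k}=1\}$ with $k\in\mathbb Z$, $|k|\le6$. By \eqref{cacc}, $\int\zeta f_2\dd s$ changes by at most $C\varepsilon^2$ on $[t_0,t_2]$. On the other hand, $\partial_sf_2=\sin\theta$ and \eqref{vsmall} imply
\[
\Big|\int\zeta f_2\dd s-G(x_0-z_{\xi_0})\sin\alpha\Big|\le C\omega_0,\qquad G(y):=\int_y^\infty\psi(|x|)^6(x-y)\dd x .
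\]
We have $G'\le-1$ on $[-1,1]$, and $x_0-z_{\xi_0}=0$ at $t_0$. It follows that $|x_0-z_{\xi_0}|\le C\omega_0/\sin\alpha$, which is at most $\frac12$ if $\omega_0=\omega_0(\alpha)$ is small. The other endpoint is treated in the same way. Thus \eqref{boot} holds with room to spare, and $t_2=t_1$.

\step3{Conclusion}
Let $B=[z_\xi(t_1)-1,z_\xi(t_1)+1]$. If $|\xi-\xi_i|<10$ for some $i$, we apply Proposition \ref{local}(iii) with $z=z_{\xi_i}$ and $r=11$, noting that $B\subset B_{11}(t_1)$. For the other $\xi\in(\xi_0,\xi_1)$ we apply Proposition \ref{local}(i) with $z=z_\xi$ and $r=1$. For small $\omega_0$, the hypotheses follow from \eqref{boot}, \eqref{vsmall}, and \eqref{cacc} with a covering as in Step 2. For all remaining $\xi$, the interval $B$ does not meet the curve and $v=0$ on $B$.

In every case $\int_B\kappa^2\dd s\le C(\alpha)(t_1-t_0)^{-1/2}$, which is the first claim. Moreover, $v$ vanishes on the part of $B$ outside the curve, so $\|v\|_{L_2(B)}\le C\varepsilon$ by \eqref{cacc}. Therefore
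\[
\sup_Bv^2\le\tfrac12\|v\|_{L_2(B)}^2+2\|v\|_{L_2(B)}\|\kappa\|_{L_2(B)}\le C(\alpha)\,\varepsilon\,(t_1-t_0)^{-1/4}.
\]
As $|v(t_0,\xi)|\le10\varepsilon$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Choose $N\in\mathbb N$, depending only on $\alpha$, such that $\varepsilon=N^{-2}$ satisfies $\varepsilon\le\omega_0/100$ and $C_1\sqrt\varepsilon<\omega_0^2$. Let $t_0\in(0,T)$ and $\rho=N(T-t_0)^{1/4}$. Suppose that $\omega(t_0,\rho)\le\varepsilon$.

Assume that $\Theta$ reaches the value $\omega_0$ at a first time $t_1<T$. We rescale so that the length $N(t_1-t_0)^{1/4}\le\rho$ becomes $1$. Then $t_1-t_0=\varepsilon^2$ and $\omega(t_0,1)\le\varepsilon$. Lemma \ref{persist} gives $\Theta(t_1)^2\le C_1\sqrt\varepsilon<\omega_0^2$, a contradiction. Hence $\Theta<\omega_0$ on $[t_0,T)$.

We now rescale so that $\rho=1$ instead. Then Lemma \ref{persist} applies for every $t_1\in(t_0,T)$. Together with the length bound in \eqref{energy}, it shows that $\int\kappa^2\dd s$ stays bounded as $t\to T$. This contradicts \eqref{AB}.

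Therefore $\omega(t_0,\rho)>\varepsilon$. Dividing an arc into $N$ equal parts, we obtain \eqref{rate1} with $c_\alpha=N^{-3}$. The case $t=0$ follows by continuity. Finally, \eqref{rate2} is a consequence of $\omega(t,r)\le r^{1-1/p}\|\kappa(t)\|_{L_p}$.
\end{proof}

\begin{rem}[Closed Curves]\label{closed}
For a smooth closed solution of \eqref{flow}, measure the arc length $x=s\in\R$ on the universal cover from a base point with tangential velocity $-\kappa\kappa_s$, and let $\Lambda=\int_0^x\kappa_s^2\dd s$. Then again $\partial_t^\perp x=\kappa\kappa_s-\Lambda$, and $\mathcal L'=-\int\kappa_s^2\dd s$. The proofs above apply with all arguments about endpoints omitted, and with \eqref{AB} taken from \cite{DKS,chou}. Thus, at a finite maximal time, \eqref{rate1} and \eqref{rate2} hold with an absolute constant, and either the length tends to zero or \eqref{Ia}--\eqref{Ic} hold at some point $s_*$.
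\end{rem}

\section{The Proof of Proposition \ref{example}}\label{proofex}

The family $(4(T-t))^{1/4}\gamma$ solves \eqref{flow} if $\gamma$ satisfies $\kappa_{ss}=\langle\gamma,n\rangle$. We look for $\gamma$ as the graph of $\delta U$ over an interval $[-l,l]$, where $\delta=\tan\alpha$ and $U$ is even. In this section $x$ is the horizontal coordinate. After division by $\delta$ we get a fourth order equation for $U$, which is invariant under $x\mapsto-x$ and depends smoothly on $\delta$. The boundary conditions are $U(l)=0$, $U'(l)=-1$, and $\delta^{-1}\kappa_s(l)=0$. For $\delta=0$ the problem becomes
\begin{equation}\label{lin}
U''''=U-xU',\qquad U(l)=0,\quad U'(l)=-1,\quad U'''(l)=0 .
\end{equation}

\step1{The linear problem}
The equation gives $U^{(j+4)}(0)=(1-j)U^{(j)}(0)$. Its even solutions are spanned by
\[
U_0=1+\frac{x^4}{4!}-\frac{3x^8}{8!}+\frac{21x^{12}}{12!}-\dots,\qquad
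U_2=\frac{x^2}2-\frac{x^6}{6!}+\frac{5x^{10}}{10!}-\frac{45x^{14}}{14!}+\dots
\]
Let $P=U_2U_0'''-U_0U_2'''=\frac23x^3+O(x^7)$. For $0<x^4\le200$, the series of $U_0,U_2,U_0''',U_2'''$ alternate with decreasing terms from the second term on. In particular $U_2>0.22\,x^2$ on this range. At $x=200^{1/4}$ the first three terms give
\[
0<U_0<10,\qquad U_0'''<-1.6\,x,\qquad U_2'''>-0.014\,x^3,
\]
so $P<0$ there. Hence the analytic function $P$ changes sign at some $l_*\in(0,200^{1/4})$.

We claim that $\Delta=U_0U_2'-U_2U_0'$ does not vanish at $l_*$. Otherwise the nontrivial even solution $U=U_2(l_*)U_0-U_0(l_*)U_2$ satisfies $U=U'=U'''=U''''=0$ at $l_*$. The function $k=U''$ solves $k'''=-xk$ with $k'(l_*)=k''(l_*)=0$ and $k(l_*)\ne0$, say $k(l_*)>0$. Integrating backwards from $l_*$, we find $k>0$, $k''>0$, and $k'<0$ on $[0,l_*)$. This contradicts $k'(0)=0$.

\step2{Perturbation}
Choose $l_-<l_*<l_+$ such that $P(l_-)P(l_+)<0$ and $\Delta\ne0$ on $[l_-,l_+]$. We apply the implicit function theorem to the parameters $U(0)$ and $U''(0)$. For small $\delta$ and $l\in[l_-,l_+]$ it provides an even solution of the nonlinear equation with $U(l)=0$ and $U'(l)=-1$, depending continuously on $(\delta,l)$. As $\delta\to0$, the quantity $\delta^{-1}\kappa_s(l)$ tends to $P(l)/\Delta(l)$. So for each small $\delta>0$ it vanishes at some $l\in(l_-,l_+)$. The corresponding curve $\gamma$ satisfies \eqref{bc1} and \eqref{bc2}. Since $U'$ is bounded independently of $\delta$, we have $|\theta|\le C\alpha$. \qed

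\end{document}
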